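\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\md}{\,\mathrm{d}}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\numberwithin{equation}{section}

\title{Sharp front location for Fisher-KPP equations\\ with shifting diffusivity and growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate, up to an error $o(1)$, the invasion front of a Fisher-KPP equation whose diffusivity and growth rate are fixed profiles moving at a constant forcing speed, and we prove convergence to a single traveling front. For monotone diffusivities with exponential tails, whose spreading speed was found by Faye, Giletti and Holzer, the result holds for every forcing speed and proves their conjecture on locked fronts. At the upper end of the locking range, the delay of the front is of order $t^{1/3}$ instead of $\ln t$. The result extends to non-monotone profiles, with the exception of one forcing speed for certain degenerate profiles. We also determine the spreading speed for all profiles having limits at infinity.
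\end{abstract}

\section{Introduction}

The purpose of this work is to find the position and the shape of an invasion front in a moving environment. We study the equation
\begin{equation}\label{eq:main}
\partial_t u=\chi(x-c_{het}t)\,\partial_x^2u+u\big(r(x-c_{het}t)-u\big),\qquad t>0,\ x\in\R,
\end{equation}
where $c_{het}\ge0$. Here $u$ is the density of a population, $\chi$ its motility and $r$ its growth rate. A moving growth rate is a standard model for climate change \cite{BDNZ}, while a moving motility describes the response to the invasion of another species. When $r\equiv\alpha$, dividing $u$ by $\alpha$ gives
\begin{equation}\label{eq:FGH}
\partial_t u=\chi(x-c_{het}t)\,\partial_x^2u+\alpha u(1-u).
\end{equation}

Faye, Giletti and Holzer \cite{FGH} computed the spreading speed of \eqref{eq:FGH} for monotone $\chi$, which locates the front up to $o(t)$. Depending on $c_{het}$, the front moves at one of the two homogeneous speeds, is locked to the heterogeneity, or is nonlocally pulled in the sense of \cite{HS,GL}. In the locked regime they constructed a traveling wave, and conjectured that it attracts the solution.

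More is known when $\chi$ is constant. The spreading speed was obtained in \cite{HS,LY} for monotone $r$, and in \cite{GGM,LNY} for non-monotone $r$, where it involves a principal eigenvalue. Locked fronts and their attractivity were studied in \cite{BF}; see \cite{LWY} for a survey. The work closest to ours is that of Lam and Wu \cite{LW}. For an increasing step function $r$, they found the logarithmic correction up to $O(1)$ and proved convergence to a front up to a bounded, time-dependent shift. Their method requires piecewise constant coefficients. They leave open the case of smooth profiles, and that of a decreasing step moving at or above the larger homogeneous speed. We settle both questions for a shift at constant speed. (The jump in \cite{LW} may also have a logarithmic drift, which we do not consider.)

Our standing assumption is
\begin{equation}\tag{H1}\label{H1}
\left\{\begin{array}{l}
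\chi \text{ is smooth, } r \text{ is measurable, and both lie between two positive constants},\\[2pt]
(\chi,r)(-\infty)=(d_L,r_L),\qquad (\chi,r)(+\infty)=(d_R,r_R).
\end{array}\right.
\end{equation}
For the sharp results we also assume that, for some $\nu>0$,
\begin{equation}\tag{H2}\label{H2}
\left\{\begin{array}{l}
\chi(z) \text{ and } r(z) \text{ differ from their limits by } O(e^{-\nu|z|}) \text{ as } z\to\pm\infty,\\[2pt]
\chi \text{ and } r \text{ are Lipschitz continuous outside a bounded interval}.
\end{array}\right.
\end{equation}
For \eqref{eq:FGH}, this follows from the decay condition imposed in \cite[Theorems 2 and 3]{FGH}. The initial datum $u_0$ is always bounded, nonnegative, nontrivial and equal to $0$ for large positive $x$. Solutions are strong solutions, and differential inequalities hold almost everywhere.

\section{Main results}

From now on we write $c=c_{het}$ and $z=x-ct$. For $i\in\{L,R\}$ we set
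\[
c_i:=2\sqrt{d_ir_i},\qquad \lambda_i:=\sqrt{r_i/d_i},\qquad \Lambda_i:=r_i-\frac{c^2}{4d_i}.
\]
The linearization at $0$ in the moving frame is
\[
\cL:=\chi\partial_z^2+c\,\partial_z+r=\frac1m\,\partial_z(e^B\partial_z)+r,\qquad B(z):=\int_0^z\frac c\chi,\quad m:=\frac{e^B}{\chi}.
\]
Let $\Lambda$ be the limit as $R\to+\infty$ of the largest Dirichlet eigenvalue of $\cL$ on $(-R,R)$. We recall some standard facts (see e.g.\ \cite{Pi}). The operator $\cL$ is self-adjoint in $L^2(m\md z)$, the top of its spectrum is $\Lambda$, and the top of its essential spectrum is $\max(\Lambda_L,\Lambda_R)$. Moreover, $\Lambda$ is the least $\sigma$ for which $\cL h\le\sigma h$ has a positive solution, and $\cL\varphi=\Lambda\varphi$ has a positive solution.

In particular, $\Lambda\le0$ implies $c\ge\max(c_L,c_R)$, with strict inequality if $\Lambda<0$. When $\Lambda\le0$, we denote by $0<\lambda\le\lambda'$ the roots of
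\begin{equation}\label{eq:lambda}
d_L\lambda^2-c\lambda+r_L=\Lambda .
\end{equation}

\subsection{The spreading speed}

\begin{thm}\label{thm:speed}
Assume \eqref{H1}, and let
\[
c^*:=\begin{cases}
c_R&\text{if } c<c_R,\\
c&\text{if } c\ge c_R \text{ and } \Lambda\ge0,\\
d_L\lambda+r_L/\lambda&\text{if } \Lambda<0 \text{ and } \lambda<\lambda_L,\\
c_L&\text{if } \Lambda<0 \text{ and } \lambda\ge\lambda_L.
\end{cases}
\]
Then, for all $0<c_1<c^*<c_2$, the solution of \eqref{eq:main} satisfies
\[
\liminf_{t\to+\infty}\ \inf_{0\le x\le c_1t}u(t,x)>0,\qquad \lim_{t\to+\infty}\ \sup_{x\ge c_2t}u(t,x)=0 .
\]
If $r$ is constant, then $u\to r$ uniformly in $0\le x\le c_1t$.
\end{thm}

This removes the monotonicity and the decay condition from \cite[Theorems 1 and 3]{FGH}. For constant $\chi$ the formula is known \cite{GGM,LNY}.

\subsection{Convergence to a single front}

The next term in the position of the front depends on the nature of the spectral point $\Lambda$. Under \eqref{H2}, the equation $\cL\varphi=\sigma\varphi$ has two Jost solutions:
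\begin{align*}
\varphi^-_\sigma(z)&=e^{-\theta_-z}\big(1+O(e^{-\nu'|z|})\big)\ \text{ as } z\to-\infty, & \theta_-&=\tfrac{c}{2d_L}-\sqrt{(\sigma-\Lambda_L)/d_L}, & \sigma&\ge\Lambda_L,\\
\varphi^+_\sigma(z)&=e^{-\theta_+z}\big(1+O(e^{-\nu'|z|})\big)\ \text{ as } z\to+\infty, & \theta_+&=\tfrac{c}{2d_R}+\sqrt{(\sigma-\Lambda_R)/d_R}, & \sigma&\ge\Lambda_R,
\end{align*}
where $0<\nu'<\nu$. They depend continuously on $\sigma$ in $C^1_{loc}$ and are positive for $\sigma\ge\Lambda$. The expansions are uniform for bounded $\sigma$ and may be differentiated once. At $\sigma=\Lambda_L$ (resp.\ $\Lambda_R$), a second solution has the same expansion multiplied by $z$; see \cite[Chapters X and XI]{Ha}. We define
\[
\kappa:=\begin{cases}
0&\text{if } \Lambda>\max(\Lambda_L,\Lambda_R)\quad\text{(isolated eigenvalue)},\\
1/2&\text{if } \Lambda=\max(\Lambda_L,\Lambda_R) \text{ and } \varphi^-_\Lambda,\varphi^+_\Lambda \text{ are proportional}\quad\text{(resonance)},\\
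3/2&\text{otherwise}.
\end{cases}
\]
For $c'\ge c_i$, let $U_{i,c'}$ be a decreasing solution of $d_iU''+c'U'+U(r_i-U)=0$ connecting $r_i$ to $0$. It is unique up to translation.

\begin{thm}\label{thm:sharp}
Assume \eqref{H1} and \eqref{H2}. In each of the following cases, there is $x_\infty\in\R$ such that
\begin{equation}\label{eq:conv}
\lim_{t\to+\infty}\ \sup_{x\ge0}\big|u(t,x)-U\big(x-X(t)-x_\infty\big)\big|=0 .
\end{equation}
\begin{itemize}
\item[(a)] If $c<c_R$, then $U=U_{R,c_R}$ and $X(t)=c_Rt-\frac{3}{2\lambda_R}\ln t$. In this case only, if $r$ is not constant, the supremum is taken over $x\ge c't$, with any $c'>c$.
\item[(b)] If $c\ge c_R$ and $\Lambda>0$, then $X(t)=ct$, $x_\infty=0$, and $U$ is the unique bounded positive solution $\Phi$ of $\chi\Phi''+c\Phi'+\Phi(r-\Phi)=0$ such that $\Phi=O(\varphi_0^+)$ at $+\infty$.
\item[(c)] If $\Lambda<0$, then $U=U_{L,c^*}$ and
\[
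X(t)=c^*t-\begin{cases}
\frac{\kappa}{\lambda}\ln t&\text{if } \lambda<\lambda_L,\\[2pt]
\frac{1+\kappa}{2\lambda_L}\ln t&\text{if } \lambda=\lambda_L,\\[2pt]
\frac{3}{2\lambda_L}\ln t&\text{if } \lambda>\lambda_L.
\end{cases}
\]
\item[(d)] If $\Lambda=0$, $c=c_R>c_L$ and $\kappa=3/2$, then $U=U_{L,c}$ and $X(t)=ct-\frac{3}{2\lambda}\ln t$.
\item[(e)] If $\Lambda=0$ and $c>\max(c_L,c_R)$, then $U=U_{L,c}$ and
\[
X(t)=ct-\begin{cases}
\frac1\lambda\ln t&\text{if } \lambda'>2\lambda,\\[2pt]
\frac1\lambda(\ln t+\ln\ln t)&\text{if } \lambda'=2\lambda,\\[2pt]
\frac1{\lambda'-\lambda}\ln t&\text{if } \lambda'<2\lambda.
\end{cases}
\]
\item[(f)] If $\Lambda=0$ and $c=c_L>c_R$, then $U=U_{L,c_L}$ and
\[
X(t)=ct-\frac1{\lambda_L}\big(3j^2r_Lt\big)^{1/3},\qquad j:=\begin{cases}\pi&\text{if }\kappa=3/2,\\ \pi/2&\text{if }\kappa=1/2.\end{cases}
\]
\end{itemize}
In cases (b), (e) and (f), the constant $x_\infty$ does not depend on $u_0$.
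\end{thm}

The only situation missing from this list is that in which $c=c_R$, $\Lambda=0$, and in addition $c_L=c_R$ or $\kappa=1/2$. There we obtain the speed, but not the next term. It concerns at most one forcing speed for a given profile, and it does not arise for the monotone profiles to which we now turn.

\subsection{Monotone profiles}

Let $\chi$ and $r$ be both nonincreasing or both nondecreasing, and not both constant. Then $c_L\ne c_R$. We claim that for $c>0$,
\begin{equation}\label{eq:mono}
\Lambda=\max(\Lambda_L,\Lambda_R),\qquad\kappa=3/2 .
\end{equation}
Indeed, $h=e^{-cz/(2\sup\chi)}$ satisfies $\cL h\le\max(\Lambda_L,\Lambda_R)h$, and equality does not hold identically. This gives the value of $\Lambda$. If $\varphi=\varphi^-_\Lambda$ were proportional to $\varphi^+_\Lambda$, then $e^B\varphi^2$ would be bounded, and the variable $\int_0^ze^{-B}\varphi^{-2}$ would range over $\R$. But $h/\varphi$ is a positive, concave and nonconstant function of this variable, a contradiction.

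Thus Theorem~\ref{thm:sharp} applies for every $c\ge0$. With $\chi\equiv1$, it answers the two questions of \cite{LW} recalled above. For \eqref{eq:FGH}, let $d_-<d_+$ be the limits of $\chi$, and set
\[
c_\pm:=2\sqrt{\alpha d_\pm},\qquad\lambda_\pm:=\sqrt{\alpha/d_\pm},\qquad c_{int}:=c_+\Big(\sqrt{d_+/d_-}+\sqrt{d_+/d_--1}\Big).
\]
If $c\ge c_+$, then \eqref{eq:lambda} and \eqref{eq:mono} give $\lambda=\frac{c}{2d_+}$ for nonincreasing $\chi$. For nondecreasing $\chi$ they give $\lambda=\frac{c}{2d_-}\big(1-\sqrt{1-d_-/d_+}\big)=\lambda_-c/c_{int}$. We obtain the following.

\begin{cor}\label{cor}
Let $\chi$ be monotone and nonconstant, and satisfy \eqref{H1} and \eqref{H2}. For every $c\ge0$, the solution of \eqref{eq:FGH} converges to a traveling front in the sense of \eqref{eq:conv}, with $X$ as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l||l|l}
\multicolumn{2}{c||}{\chi\text{ nonincreasing}}&\multicolumn{2}{c}{\chi\text{ nondecreasing}}\\ \hline
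c<c_-&c_-t-\frac{3}{2\lambda_-}\ln t&c<c_+&c_+t-\frac{3}{2\lambda_+}\ln t\\
c_-\le c<c_+&ct&c_+\le c<c_{int}&(d_-\lambda+\frac\alpha\lambda)t-\frac{3}{2\lambda}\ln t\\
c=c_+&c_+t-\frac1{\lambda_+}(3\pi^2\alpha t)^{1/3}&c=c_{int}&c_-t-\frac{5}{4\lambda_-}\ln t\\
c>c_+&c_+t-\frac{3}{2\lambda_+}\ln t&c>c_{int}&c_-t-\frac{3}{2\lambda_-}\ln t
\end{array}
\]
\end{cor}

For nonincreasing $\chi$ and $c_-<c<c_+$, the limit is the wave of \cite[Theorem 2]{FGH}, as conjectured there. The coefficients in the right half of the table are the analogues of those found in \cite{LW}.

A formal computation explains the exponent $1/3$. Take $d_L=r_L=1$ and $c=2$, and suppose that the front is at $z=-\ell(t)$. On $(-\ell,0)$, the function $e^zu$ nearly solves the heat equation, and both ends are absorbing. It therefore decays at rate $\pi^2/\ell^2$. Since its size must be roughly $e^{-\ell}$, we get $\ell'\approx\pi^2/\ell^2$. A resonance makes the right end reflecting, which replaces $\pi$ by $\pi/2$.

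The same law governs the survival of branching Brownian motion with critical drift and absorption, that is, the homogeneous equation on a half-line with a Dirichlet condition. It goes back to Kesten \cite{Ke}, was refined formally in \cite{DS}, and was proved by probabilistic methods up to $O(1)$ in \cite{BBS} and up to $o(1)$ by Maillard and Schweinsberg \cite{MS}. Our proof of (f) follows the matching picture of these works, but uses only the comparison principle.

\paragraph{Outline of the paper.} Section~\ref{sec:gen} contains general bounds and the proof of Theorem~\ref{thm:speed}. In Section~\ref{sec:pull} we compute the size of the solution near the heterogeneity and deduce the position of nonlocally pulled fronts. Section~\ref{sec:min} treats case (a) and the rest of case (c). Cases (e) and (f) are proved in Section~\ref{sec:thr}, and case (b) in Section~\ref{sec:lock}.

\section{General bounds and proof of Theorem~\ref{thm:speed}}\label{sec:gen}

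We regard functions of $(t,x)$ as functions of $(t,z)$ when convenient, but explicit arguments of $u$ always refer to $(t,x)$. The letters $C$ and $\gamma$ denote large and small positive constants. We write $N(w):=\partial_tw-\cL w+w^2$ in the variables $(t,z)$, so that \eqref{eq:main} reads $N(u)=0$. The solution is bounded, and positive for $t>0$.

By rescaling $t$, $x$ and $u$, \emph{we assume that $d_L=r_L=1$ whenever $\Lambda\le0$, and that $d_R=r_R=1$ whenever $c<c_R$.}

We use two results from \cite[Proposition 3.1 and Lemma 3.3]{FGH} on the equation $\partial_tw=a(t,x)\partial_x^2w+w(\alpha-w)$, where $a$ is smooth and bounded with $a\ge d>0$. For $0<c'<2\sqrt{d\alpha}$, nontrivial nonnegative solutions are bounded away from zero on $|x|\le c't$ for large $t$, and there are arbitrarily small, nontrivial, compactly supported sub-solutions depending only on $x-c't$.

\begin{lem}\label{lem:behind}
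Let $X$ be Lipschitz continuous for large $t$, with $X(t)\to+\infty$ and $\liminf u(t,X(t))>0$. Then $u$ is bounded away from zero on $0\le x\le X(t)$ for large $t$. If moreover $t_n\to+\infty$, $x_n\ge0$, $X(t_n)-x_n\to+\infty$, and $r(x_n-ct_n+\cdot)$ converges locally uniformly to a constant $r_\infty$, then $u(t_n,x_n)\to r_\infty$.
\end{lem}

\begin{proof}
The result just quoted, with $\alpha=\inf r$, gives $\liminf u(t,-c't)>0$ for small $c'>0$. Small constants are sub-solutions, so $u\ge\gamma$ on $-c't\le x\le X(t)$ for large $t$. Any limit $w$ of $u(t_n+\cdot,x_n+\cdot)$ is thus an entire solution of $\partial_tw=\widetilde\chi\partial_x^2w+w(r_\infty-w)$ with $\gamma\le w\le C$. Comparison with the logistic ODE gives $w\equiv r_\infty$.
\end{proof}

By this lemma, \eqref{eq:conv} follows once we know that $u(t,X(t)+x_\infty+\cdot)\to U$ locally uniformly and that
\begin{equation}\label{eq:ahead}
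\lim_{R\to+\infty}\ \limsup_{t\to+\infty}\ \sup_{x\ge X(t)+R}u(t,x)=0.
\end{equation}

\subsection{Super-solutions}

Suppose that $\Lambda\le0$, and let $\varphi>0$ solve $\cL\varphi=\Lambda\varphi$. Then $e^B\varphi'$ is decreasing. It must be negative, since otherwise $\varphi$ would become negative near $-\infty$. Hence $\varphi$ is decreasing and $u_0/\varphi$ is bounded. The ground state transform $q:=e^{-\Lambda t}u/\varphi$ solves
\begin{equation}\label{eq:q}
\partial_tq=\cG q-uq,\qquad \cG:=\chi\partial_z^2+\Big(c+2\chi\frac{\varphi'}{\varphi}\Big)\partial_z=\frac1\mu\partial_z(\chi\mu\,\partial_z),\qquad\mu:=\varphi^2m .
\end{equation}
In particular $q$ is bounded, that is,
\begin{equation}\label{eq:up0}
u\le Ce^{\Lambda t}\varphi(z).
\end{equation}

Next, for $\theta,\epsilon>0$ and $z_0$ large, we have
\begin{equation}\label{eq:up}
u\le Ce^{-\theta x+(\theta^2+1+\epsilon)t}\quad
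\begin{cases}\text{in } z\le-z_0,&\text{if }\Lambda\le0\text{ and }\theta\le\lambda,\\ \text{in } z\ge z_0,&\text{if } c<c_R.\end{cases}
\end{equation}
Indeed, the right-hand side is a super-solution in these regions. On their boundary it grows at a rate larger than $\theta^2-c\theta+1$, which is at least $\Lambda$ in the first case and positive in the second. Similarly, for any $c'>\max(c,c_R)$ we have $u\le Ce^{-\lambda_R(x-c't)}$ in $z\ge z_0$.

The last bound shows that the speed never exceeds $\max(c,c_R)$. If $\Lambda<0$, then \eqref{eq:up0} and \eqref{eq:up} with $\theta=\min(\lambda,1)$ show that it does not exceed $\theta+1/\theta$. This is the upper bound in Theorem~\ref{thm:speed}.

\subsection{Sub-solutions}

A compactly supported function of $x-c't$, with $c'\ne c$, is eventually supported where $\chi$ and $r$ are close to their limits. By the quoted sub-solutions and Lemma~\ref{lem:behind}, the speed is at least $\min(c,c_L)$, and it is at least $c_R$ if $c<c_R$.

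Let $\sigma<\Lambda$ with $\sigma\le0$, and let $\phi$ be the principal Dirichlet eigenfunction on a large interval. Small multiples of $e^{\sigma t}\phi(z)$ are sub-solutions. Hence, for every $R$, there is $\gamma>0$ such that
\begin{equation}\label{eq:low}
u\ge\gamma e^{\sigma t}\qquad\text{for } t\ge1,\ |z|\le R.
\end{equation}
If $\Lambda>0$ we may take $\sigma=0$, and the speed is at least $c$.

It remains to consider $\Lambda\le0$ and $\lambda<1$. Let $2<c'<\lambda+1/\lambda$, $\xi=x-c't$ and $\underline u=\epsilon(e^{-\lambda\xi}-e^{-\xi})_+$. For $\xi>0$,
\[
N(\underline u)=\epsilon e^{-\lambda\xi}(c'\lambda-\chi\lambda^2-r)-\epsilon e^{-\xi}(c'-\chi-r)+\underline u^2 ,
\]
which is negative in $z\le-z_0$ for $z_0$ large and $\epsilon$ small. On $z=-z_0$ we have $\underline u\le C\epsilon e^{\lambda(c'-c)t}$, and $\lambda(c'-c)<\Lambda$. By \eqref{eq:low}, $\underline u\le u$ in $\{t\ge1,\ z\le-z_0\}$ for small $\epsilon$. The speed is thus at least $\lambda+1/\lambda$, which equals $c$ when $\Lambda=0$. Together with Lemma~\ref{lem:behind}, this proves Theorem~\ref{thm:speed}.

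\section{Nonlocally pulled fronts}\label{sec:pull}

We assume \eqref{H2} from now on. In this section $\Lambda\le0$, $c>2$ and $\lambda\le1$, so that
\[
\omega:=c-2\lambda=\lambda'-\lambda>0,\qquad\Lambda+\lambda\omega=1-\lambda^2,\qquad\Lambda>\Lambda_L.
\]
We use \eqref{eq:q} with $\varphi=\varphi^-_\Lambda$ and write $\mathrm d\mu=\mu\md z$. At $-\infty$, we have $\mu\sim\mu_0e^{\omega z}$ with $\mu_0>0$. At $+\infty$, the function $\varphi$ decays exponentially. So does $\mu$ if $\kappa=0$. If $\kappa=1/2$ or $3/2$, then $\Lambda=\Lambda_R$ and $\mu$ is equivalent to a multiple of $1$ or $z^2$ respectively. We fix a small $\delta\in(0,1)$, and then a small $\beta>0$ such that
\begin{equation}\label{eq:int}
\int_\R\varphi^\delta e^{3\beta|z|}\md\mu<\infty,\qquad\sup_{z\ge0}\varphi e^{\beta z}<\infty.
\end{equation}
Define $\tau$ by $\tau(0)=0$ and $\tau'=(\chi\mu)^{-1}\int_{-\infty}^z\mathrm d\mu$. Then $\cG\tau=1$. On $z\le0$ we have $\tau=z/\omega+O(1)$ and $\chi\tau'^2\le\Gamma$ for some $\Gamma$, so that
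\begin{equation}\label{eq:tau}
-\cG e^{-\theta\tau}\ge\theta(1-\Gamma\theta)e^{-\theta\tau}\qquad\text{for } z\le0,\ \theta>0.
\end{equation}

\subsection{The solution near the heterogeneity}

The semigroup $e^{t\cG}$ has a symmetric kernel with respect to $\mathrm d\mu$. Let $P(t,z)$ be its value at the pair $(z,0)$. The coefficients of $\cG$ are bounded and Lipschitz continuous, so $P$ and $\partial_zP$ are bounded for $t\ge1$. The decay rates in the next lemma are familiar for Schr\"odinger semigroups (compare \cite{Mu}). We prove the weighted form that we need.

\begin{lem}\label{lem:kernel}
There is $k_0>0$ such that $t^\kappa P(t,z)\to k_0$ for every $z$. Moreover, $P(t,z)\le Ct^{-\kappa}e^{\beta|z|}$ for $t\ge1$.
\end{lem}

\begin{proof}
By the spectral theorem, $k(t):=P(t,0)$ is the Laplace transform of a positive measure on $[0,\infty)$. We first show that $k\sim k_0t^{-\kappa}$. If $\kappa=0$, this holds with $k_0=1/\int\mathrm d\mu$.

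Let $\kappa>0$, and denote by a hat the Laplace transform in time. For $p>0$ we have $\hat P(p,\cdot)=\hat k(p)\psi_p$, where $\psi_p(0)=1$ and $\psi_p$ is a multiple of $\varphi^\pm_{\Lambda+p}/\varphi$ on $\pm z\ge0$. The jump condition at $0$ reads
\[
1/\hat k(p)=\chi(0)\mu(0)\big(\psi_p'(0^-)-\psi_p'(0^+)\big).
\]
As $p\to0$, this tends to a limit $W\ge0$, which vanishes exactly when $\kappa=1/2$. The semigroup property gives $-\hat k'(p)=\|\hat P(p,\cdot)\|^2_{L^2(\mu)}$, that is, $(1/\hat k)'=\int\psi_p^2\md\mu$. The integral over $z\le0$ remains bounded as $p\to0$. On $z\ge0$,
\[
\psi_p^2\mu=C_p\,e^{-2z\sqrt{p/d_R}}\big(1+O(e^{-\nu'z})\big),
\]
where $C_p$ has a positive limit. Hence $(1/\hat k)'\sim k_1p^{-1/2}$ with $k_1>0$. If $W=0$, then $\hat k\sim(2k_1)^{-1}p^{-1/2}$. If $W>0$, then $\int_0^\infty e^{-pt}tk(t)\md t\sim k_1W^{-2}p^{-1/2}$. As $k$ is monotone, Karamata's Tauberian theorem \cite[XIII.5]{Fe} gives $k\sim k_0t^{-\kappa}$ in both cases.

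Next, $\|\partial_tP(t)\|^2_{L^2(\mu)}=k''(2t)\le Ct^{-2}k(t)$. For $t\ge1$ we deduce that
\[
|\chi\mu\,\partial_zP|=\Big|\int_{-\infty}^z\partial_tP\md\mu\Big|\le Ct^{-1-\kappa/2}\Big(\int_{-\infty}^z\mathrm d\mu\Big)^{1/2}.
\]
Since $1+\kappa/2>\kappa$, this gives the limit at every $z$. It also gives the upper bound on $z\ge0$ when $\kappa>0$, and that bound is trivial when $\kappa=0$. On $z\le0$, we compare $P$ with a multiple of $(t+T)^{-\kappa}e^{-\theta\tau}$, which by \eqref{eq:tau} is a super-solution for $\theta$ small and $T$ large.
\end{proof}

For the next two lemmas we assume in addition that \emph{$\Lambda<0$ or $\kappa=3/2$}. After a translation of the profiles and of the datum, we may suppose that $u_0=0$ on $[0,\infty)$.

\begin{lem}\label{lem:amp}
We have $q(t,z)\le C(1+t)^{-\kappa}e^{\beta|z|}$, and $q(t,0)\sim At^{-\kappa}$ for some $A>0$.
\end{lem}

\begin{proof}
Let $q_0=u_0/\varphi$ and $\bar q=e^{t\cG}q_0\ge q$. Lemma~\ref{lem:kernel} gives $\bar q(t,0)\le C(1+t)^{-\kappa}$. Comparing $\bar q$ with $CP(t+1,z)$ on $z\ge0$, and with $C(t+T)^{-\kappa}e^{-\theta\tau}$ on $z\le0$, we get the first claim. It follows that
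\[
uq\le Cu^\delta q\le Ch(t)\varphi^\delta e^{2\beta|z|},\qquad h(t):=e^{\delta\Lambda t}(1+t)^{-\kappa(1+\delta)},
\]
and $h$ is integrable. In Duhamel's formula
\[
q(t,0)=\int P(t,\cdot)q_0\md\mu-\int_0^t\!\!\int P(t-t',\cdot)\,(uq)(t')\md\mu\md t',
\]
the inner integral is at most $Ch(t')(1+t-t')^{-\kappa}$. This follows from Lemma~\ref{lem:kernel} and \eqref{eq:int} if $t-t'\ge1$, and from the Gaussian bound on the kernel otherwise. The times $t'\ge t/2$ thus contribute $o(t^{-\kappa})$. By dominated convergence on $t'\le t/2$,
\[
t^\kappa q(t,0)\to A:=k_0\Big(\int q_0\md\mu-\int_0^\infty\!\!\int uq\md\mu\md t'\Big).
\]
If $u_0$ is replaced by $\epsilon u_0$, the first integral is multiplied by $\epsilon$, while the second is $O(\epsilon^{1+\delta})$. The corresponding limit is positive for small $\epsilon$, and so $A>0$ by comparison.
\end{proof}

\subsection{From the heterogeneity to the front}

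The value of $q$ at $z=0$ is carried to the left along the level curves of $s:=t+\tau(z)$. For $0<\eta<1$, let
\[
D_\eta:=\{z\le0,\ s\ge\eta t\},\qquad Z:=t^{-\kappa}\big(t^{-\kappa}e^{\Lambda t-\lambda\omega\tau}\big)^\delta .
\]
Note that $e^{-\lambda\omega\tau}$ is comparable to $\varphi$ on $z\le0$.

\begin{lem}\label{lem:transport}
For all $\eta\in(0,1)$ and $\epsilon>0$, there is $K\ge0$ such that, in $D_\eta$ and for large $t$,
\[
(A-\epsilon)s^{-\kappa}-KZ\le q\le(A+\epsilon)s^{-\kappa}.
\]
If $\lambda=1$, one can take $K=0$.
\end{lem}

\begin{proof}
We work in $D_{\eta/2}$, with $\epsilon<A$. Let $H:=e^{-\theta(s-\eta t/2)}$ with $\theta=\eta/(2\Gamma)$. By \eqref{eq:tau}, $(\partial_t-\cG)H\ge0$. Moreover, $H=1$ on the left boundary of $D_{\eta/2}$, and $H$ is exponentially small in $D_\eta$. Since $(\partial_t-\cG)s=0$, we have $(\partial_t-\cG)s^{-\kappa}=O(t^{-2})s^{-\kappa}$. Hence $g_\pm:=(A\pm\epsilon/2)(1\mp t^{-1/2})s^{-\kappa}$ satisfy
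\[
\pm(\partial_t-\cG)g_\pm\ge\gamma t^{-\kappa-3/2}\qquad\text{for } t\ge T,
\]
if $T$ is large. By Lemma~\ref{lem:amp}, we may also assume that $g_-\le q\le g_+$ on $z=0$ for $t\ge T$. As $q$ is bounded, the maximum principle gives $q\le g_++KH$ for large $K$. This proves the upper bound, for every $\eta$.

That bound yields $uq\le Cu^\delta q\le CZ$ in $D_{\eta/2}$ for large $t$. If $\lambda<1$, then by \eqref{eq:tau},
\[
(\partial_t-\cG)Z\ge\big(\delta(1-\lambda^2)-\Gamma\delta^2\lambda^2\omega^2-C/t\big)Z\ge\gamma Z
\]
for $\delta$ small and $t$ large. Therefore $q\ge g_--KH-KZ$ for large $T$ and $K$. If $\lambda=1$, then $\Lambda=-\omega$ and $Z\le e^{-\delta\omega s}=o(t^{-\kappa-3/2})$, so that $q\ge g_--KH$.
\end{proof}

The tail of the solution now determines the front, by a Liouville argument in the spirit of \cite{BH}.

\begin{lem}\label{lem:liouville}
Let $\lambda<1$, and normalize $U=U_{L,\lambda+1/\lambda}$ by $U(\xi)\sim e^{-\lambda\xi}$ at $+\infty$. Suppose that $Y'(t)\to\lambda+1/\lambda$, $Y(t)-ct\to-\infty$ and
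\[
\lim_{\xi\to+\infty}\ \limsup_{t\to+\infty}\big|e^{\lambda\xi}u(t,Y(t)+\xi)-1\big|=0 .
\]
Then $u(t,Y(t)+\cdot)\to U$ locally uniformly.
\end{lem}

\begin{proof}
Let $w(t,\xi)$ be a limit of $u(t_n+t,Y(t_n+t)+\xi)$ with $t_n\to+\infty$. The ratio $f=w/U$ is an entire solution of
\[
\partial_tf=\partial_\xi^2f+\big(\lambda+1/\lambda+2U'/U\big)\partial_\xi f+Uf(1-f).
\]
It tends to $1$ as $\xi\to\pm\infty$, uniformly in $t$, by the hypothesis and Lemma~\ref{lem:behind}. If $\sup f>1$ or $\inf f<1$, then this extremum is attained by some limit of time translates of $f$. It is positive by the strong maximum principle, and the sign of $Uf(1-f)$ at that point gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp} in case (c) with $\lambda<\lambda_L$, and in case (d)]
Let $Y(t)=c^*t-\frac\kappa\lambda\ln t+x_\infty$, and note that $\lambda(c^*-c)=\Lambda$. At $x=Y(t)+\xi$, as $t\to+\infty$,
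\[
z\to-\infty,\qquad\frac st\to s_0:=\frac{1-\lambda^2}{\lambda\omega}>0,\qquad t^{-\kappa}e^{\Lambda t}\varphi(z)\to e^{-\lambda(\xi+x_\infty)},\qquad t^\kappa Z\le Ce^{-\delta\lambda\xi}.
\]
Choose $e^{\lambda x_\infty}=As_0^{-\kappa}$. Then Lemma~\ref{lem:transport}, with $\eta<s_0$, gives the hypothesis of Lemma~\ref{lem:liouville}. It also gives $u\le Ce^{-\lambda(x-Y(t))}$ for $Y(t)\le x\le ct$. On $z\ge0$, we have $u\to0$ uniformly by Lemma~\ref{lem:amp} and \eqref{eq:int}. This proves \eqref{eq:ahead}.
\end{proof}

\section{Fronts with minimal speed far from the heterogeneity}\label{sec:min}

Here we treat case (a), and case (c) with $\lambda\ge\lambda_L$. With our normalization $c^*=2\ne c$, and we compare $u$ with solutions of
\begin{equation}\label{eq:hom}
\partial_tv=\partial_x^2v+v(1-v).
\end{equation}
We use the following results of Bramson \cite{Br}; PDE proofs are given in \cite{Zh}.

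\begin{thmA}
Let $v$ solve \eqref{eq:hom} with a continuous datum $0\le v_0\le1$ equal to $1$ near $-\infty$. If $v_0=O(e^{-\theta x})$ at $+\infty$ for some $\theta>1$, then $v(t,2t-\frac32\ln t+\cdot)$ converges uniformly to a front of speed $2$. If $v_0=A'x^{-\kappa}e^{-x}$ for large $x$, with $A'>0$ and $\kappa<2$, then so does $v(t,2t-\frac{1+\kappa}2\ln t+\cdot)$.
\end{thmA}

\subsection{Super and sub-solutions in a cone}

Let $\nu_0=\nu|c-2|/2$, fix a small $\eta<\min(1,|c-2|/2,\nu_0/2)$, and set $\cC_T:=\{t\ge T,\ |x-2t|\le\eta t\}$. In this cone, $|\chi-1|+|r-1|\le Ce^{-\nu_0t}$. Let $V$ solve \eqref{eq:hom} with datum $\min(1,e^{-(1+\eta/16)x})$. It is nonincreasing in $x$, and by comparison $V(t,x+h)\ge e^{-(1+\eta/16)h}V(t,x)$ for $h\ge0$. For $K\ge0$, Theorem~A then gives
\begin{equation}\label{eq:V}
V_K(t,x):=V(t,x+K)\ge\gamma_K\,t^{-2}e^{-(\eta+\eta^2/16)t}\qquad\text{in }\cC_1 .
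\end{equation}
For $\Theta\ge\max(1,\sup u)$, we define $\rho:=\Theta(3-1/t)V_K$.

\begin{lem}\label{lem:cone}
Given $K$ and $C_0$, the following holds for all large $T$, independently of $\Theta$. Let $0\le v\le1$ solve \eqref{eq:hom} for $t\ge T$ with $|\partial_x^2v|\le C_0$, and let $0<a_-\le1\le a_+\le2$. Then $a_+v+\rho$ is a super-solution and $(a_-v-\rho)_+$ is a sub-solution of \eqref{eq:main} in $\cC_T$. On the left edge of $\cC_T$, the former is above $u$ and the latter vanishes.
\end{lem}

\begin{proof}
We compute
\[
N(a_\pm v\pm\rho)=\pm\Theta t^{-2}V_K+O(\Theta e^{-\nu_0t})+\big[(a_\pm v\pm\rho)^2-a_\pm v^2\mp\rho V_K\big].
\]
By \eqref{eq:V}, the first term dominates the second. As $\rho\ge V_K$, the bracket is nonnegative for the upper sign. For the lower sign it is nonpositive where $a_-v\ge\rho$, because there $(a_-v-\rho)^2+\rho^2\le a_-^2v^2$. Finally, $V_K\to1$ on the left edge, so $\rho\ge\Theta$ there for large $t$.
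\end{proof}

\subsection{Case (a), and case (c) with $\lambda>\lambda_L$}

Fix $\Theta$, let $X(t)=2t-\frac32\ln t$, and let $U$ be the limit of $V(t,X(t)+\cdot)$. We apply \eqref{eq:up} with $\theta=1+\eta/2$ and $\epsilon=\eta^2/8$, which is allowed for small $\eta$. On the right edge of the cone, this bound equals $Ce^{-(\eta+\eta^2/8)t}$. By \eqref{eq:V}, it lies below $\rho$ for large $t$.

We first claim that
\begin{equation}\label{eq:nondeg}
\liminf_{t\to+\infty}u(t,X(t))>0 .
\end{equation}
Let $v$ solve \eqref{eq:hom} with a smooth datum in $[0,1]$, equal to $1$ on $x\le-1$ and to $0$ on $x\ge0$. It obeys the same exponential bound, so $(v-\rho)_+$ vanishes on both edges of $\cC_T$ for large $T$. A small multiple of this sub-solution therefore stays below $u$. If $K$ is large, its value at $X(t)$ has a positive limit by Theorem~A, and \eqref{eq:nondeg} follows.

We now restart the homogeneous equation from $u(T,\cdot)$. Let $I_T=\{|x-2T|\le\eta T+1\}$ and $a_T=\max(1,\sup_{I_T}u(T,\cdot))$. Bounded entire solutions of \eqref{eq:hom} do not exceed $1$, so $a_T\to1$. By Schauder estimates, $u(T,\cdot)$ is bounded in $C^2(I_T)$ uniformly in large $T$. Let $v^T$ solve \eqref{eq:hom} for $t\ge T$, with $v^T(T,\cdot)=u(T,\cdot)/a_T$ on $|x-2T|\le\eta T$, joined by fixed smooth cut-offs to $1$ on the left of $I_T$ and to $0$ on its right. Then $\partial_x^2v^T$ is bounded and $v^T$ obeys the above exponential bound, with constants independent of $T$. For each $K\ge1$ and large $T$, Lemma~\ref{lem:cone} gives
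\[
v^T-\rho\le u\le(1+1/K)v^T+\rho\qquad\text{in }\cC_T .
\]
By Theorem~A, there is thus $x_K\in\R$ such that, uniformly in the cone,
\[
\big|u(t,X(t)+\xi)-U(\xi-x_K)\big|\le\frac1KU(\xi-x_K)+3\Theta U(\xi+K)+o(1)\qquad\text{as } t\to+\infty .
\]
Taking $K=1$ and using Theorem~\ref{thm:speed} beyond the cone, we get \eqref{eq:ahead}. As $K\to+\infty$, the numbers $x_K$ are then bounded above by \eqref{eq:ahead} and below by \eqref{eq:nondeg}. If $x_\infty$ is a limit point, we conclude that $u(t,X(t)+\cdot)\to U(\cdot-x_\infty)$ locally uniformly.

\subsection{Case (c) with $\lambda=\lambda_L$}

On the right edge of the cone, $s=\eta t/\omega+O(1)$ and $\Lambda t-z=-\eta t$. Lemma~\ref{lem:transport} gives
\[
u(t,(2+\eta)t)\sim A'(\eta t)^{-\kappa}e^{-\eta t},\qquad A':=A\omega^\kappa .
\]
Let $v$ be as in the second part of Theorem~A, with a smooth datum and this $A'$. Then $v$ has the same equivalent. Indeed, $w(t,y)=e^yv(t,2t+y)$ is bounded and solves $\partial_tw=\partial_y^2w-vw$, with $0\le vw\le Ce^{-\eta y/2}$. At $y=\eta t$, the heat evolution of $w(0,\cdot)$ is equivalent to $A'(\eta t)^{-\kappa}$, and the Duhamel term is $O(te^{-\eta^2t/4})$.

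Given $\epsilon\in(0,1)$, take $K=0$ and $T$ large, and then $\Theta$ so large that $\rho\ge\max(u,v)$ on the base of $\cC_T$. By Lemma~\ref{lem:cone},
\[
(1-\epsilon)v-\rho\le u\le(1+\epsilon)v+\rho\qquad\text{in }\cC_T.
\]
Since $\kappa<2$, we have $\rho\to0$ uniformly in $x\ge2t-\frac{1+\kappa}2\ln t-R$, for every $R$. The conclusion follows from Theorems~A and~\ref{thm:speed}.

\section{Fronts at the threshold of locking}\label{sec:thr}

In cases (e) and (f), the decay of $u$ near the heterogeneity is caused by the nonlinear term. Lemma~\ref{lem:amp} no longer applies, and the amplitude must be found together with the position of the front.

\subsection{Case (e): $c>\max(c_L,c_R)$}

Here $\kappa=0$ and $\lambda<1$. We keep the notation $\varphi,\mu,\omega,\tau,\delta,\beta$ of Section~\ref{sec:pull}, and multiply $\mu$ by a constant so that $\int\mathrm d\mu=1$. Let
\[
M(t):=\int q\md\mu,\qquad\text{so that}\qquad M'=-\int uq\md\mu=-\int\varphi q^2\md\mu .
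\]
For every $R$, we have $M\le C\int_{|z|>R}\mathrm d\mu+C_R|M'|^{1/2}$. Hence $M$ decreases to $0$. By \eqref{eq:low}, $e^{\epsilon t}M\to+\infty$ for every $\epsilon>0$. We set $L(t):=\lambda^{-1}\ln(1/M(t))$.

\begin{lem}\label{lem:M}
As $t\to+\infty$, we have $M'/M\to0$ and $q(t,0)\sim M(t)$. For every $K$, we have $q\le(1+o(1))M$ uniformly in $|z|\le KL(t)$.
\end{lem}

\begin{proof}
The operator $\cG$ has a spectral gap in $L^2(\mu)$, and $\mu\ge\gamma e^{-C|z|}$. With local parabolic estimates, this gives $|e^{t'\cG}f-\int f\md\mu|\le Ce^{C|z|-\gamma t'}\|f\|_\infty$. Interpolating with the bound $2\|f\|_\infty$, we find $\gamma_0>0$ such that
\begin{equation}\label{eq:gap}
q(t,z)\le M(t-t')+Ce^{\beta|z|-\gamma_0t'},\qquad0\le t'\le t.
\end{equation}
Since $uq\le C\varphi^\delta q^{1+\delta}$, it follows from \eqref{eq:int} that
\begin{equation}\label{eq:delay}
|M'(t)|\le C\big(M(t-t')+e^{-\gamma_0t'}\big)^{1+\delta}.
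\end{equation}

Define $\epsilon\in(0,\gamma_0)$ by $(1-\epsilon/\gamma_0)(1+\delta)=1+\delta/2$. Call $t$ a record time if $e^{\epsilon t}M(t)$ is the maximum of this function over $[0,t]$. Record times form a closed unbounded set. At a large record time, take $t'=\gamma_0^{-1}\ln(1/M(t))\le t$. Then $M(t-t')\le e^{\epsilon t'}M(t)=M(t)^{1-\epsilon/\gamma_0}$, and \eqref{eq:delay} gives
\begin{equation}\label{eq:slow}
|M'(t)|\le CM(t)^{1+\delta/2}<\epsilon M(t).
\end{equation}
Thus $e^{\epsilon t}M$ has a positive derivative there, and all slightly larger times are record times. Consequently every large time is a record time, and \eqref{eq:slow} holds for all large $t$.

The function $M^{-\delta/2}$ is therefore Lipschitz continuous. Hence $L=O(\ln t)$, and $M(t-K'L(t))\sim M(t)$ for every $K'$. Taking $t'=K'L(t)$ in \eqref{eq:gap}, with $K'$ large, proves the upper bound. As $q/M$ has mean $1$, and the region $|z|>KL$ contributes $o(1)$ to this mean for large $K$, we get $q/M\to1$ in $L^1(\mu)$. By parabolic estimates the convergence is locally uniform.
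\end{proof}

For a lower bound on $z\le0$, let $Z:=M^{1+\delta}e^{-\delta\lambda\omega\tau}$, which is comparable to $M(M\varphi)^\delta$, and let $\underline q:=(1-\epsilon)M-KZ$ with $0<\epsilon<1\le K$. By \eqref{eq:tau} and Lemma~\ref{lem:M}, for $t\ge T$ large we have $(\partial_t-\cG)Z\ge\gamma Z$ and $q(t,0)\ge(1-\epsilon)M$. Where $\underline q>0$, we have $M\varphi\le C$ and hence $\varphi\underline q^2\le CZ$. Since $M'\le0$, it follows that there
\[
(\partial_t-\cG)\underline q+\varphi\underline q^2\le(C-K\gamma)Z .
\]
For large $K$ this is negative, and $\underline q(T,\cdot)\le0$. Therefore
\begin{equation}\label{eq:qlow}
q\ge\big(1-\epsilon-C_\epsilon e^{-\delta\lambda(z+L)}\big)M\qquad\text{for } z\le0,\ t\ge T.
\end{equation}
Lemma~\ref{lem:liouville} now applies with $Y(t)=ct-L(t)$, so that $u(t,Y(t)+\cdot)\to U$ locally uniformly. Lemma~\ref{lem:M} and \eqref{eq:up0} give \eqref{eq:ahead} along $Y$.

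It remains to compute $L$ from $-M'=\int\varphi q^2\md\mu=\int u^2\varphi^{-1}\md\mu$. For large $K$, the region $|z|>KL$ contributes $O(M^3)$. Elsewhere, $u\le C\min(1,M\varphi)$.
\begin{itemize}
\item If $\lambda'>2\lambda$, then $\varphi\in L^1(\mu)$. By dominated convergence, $-M'\sim M^2\int\varphi\md\mu$.
\item If $\lambda'=2\lambda$, then $\varphi\mu\to\mu_0$ at $-\infty$. The regions $z\ge0$ and $z\le-L$ contribute $O(M^2)$. By Lemma~\ref{lem:M} and \eqref{eq:qlow}, $-M'\sim\mu_0M^2L$.
\item If $\lambda'<2\lambda$, we use $\varphi^{-1}\mu\sim\mu_0e^{\lambda'z}$ at $-\infty$. The region $z\ge0$ contributes $O(M^2)$, and dominated convergence in the variable $\xi=z+L$ gives $-M'\sim\mu_0M^{\lambda'/\lambda}\int_\R U^2e^{\lambda'\xi}\md\xi$.
\end{itemize}
Thus $1/M$ is equivalent to a positive multiple of $t$, $t\ln t$ or $t^{\lambda/(\lambda'-\lambda)}$ respectively, with a constant that does not depend on $u_0$. This proves case (e).

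\subsection{Case (f): $c=c_L>c_R$}

Now $c=2$. Let $n=3$ if $\kappa=3/2$, and $n=1$ if $\kappa=1/2$. We use \eqref{eq:q} with $\varphi$ the multiple of $\varphi_0^+$ for which
\[
e^z\varphi(z)=(b-z)^{(n-1)/2}+O(e^{-\gamma|z|})\qquad\text{as } z\to-\infty,
\]
for some $b\in\R$. Both $\mu$ and $\chi\mu$ then equal $\mu_0(b-z)^{n-1}+O(e^{-\gamma|z|})$ at $-\infty$, with $\mu_0>0$, so that $\cG$ is close to the radial Laplacian of $\R^n$. As $c>c_R$, the drift of $\cG$ has a negative limit at $+\infty$, and $\mu$ decays exponentially there. When $n=1$ the number $b$ is still free, and we fix it by $\int_z^\infty\mathrm d\mu=\mu_0(b-z)+o(1)$ as $z\to-\infty$.

\paragraph{An approximate solution of the linear equation.} We first construct a substitute for the squared radius on the whole line. Let $S':=-2n(\chi\mu)^{-1}\int_z^\infty\mathrm d\mu$. This function is negative, bounded on $z\ge0$, and equal to $-2(b-z)+O(z^{-2})$ at $-\infty$. We choose the primitive with $S=(b-z)^2+O(1/|z|)$ at $-\infty$. Then
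\begin{equation}\label{eq:S}
\cG S=2n,\qquad\chi S'^2=4S+O(1+z_+)\qquad\text{on }\R.
\end{equation}
Define an entire function $J$ by $J(\xi^2)=\sin(\pi\xi)/(\pi\xi)$ if $n=3$, and by $J(\xi^2)=\frac2\pi\cos(\pi\xi/2)$ if $n=1$. It is positive on $(-\infty,1)$, and
\[
4pJ''(p)+2nJ'(p)+j^2J(p)=0,\qquad J(1)=0,\qquad J'(1)=-\tfrac12 .
\]
For any smooth $\ell(t)>0$, a direct computation shows that $F(t,S):=e^{-\ell'S/(4\ell)}J(S/\ell^2)$ satisfies
\begin{equation}\label{eq:F}
\partial_tF-4S\partial_S^2F-2n\partial_SF=\Big(\frac{j^2}{\ell^2}+\frac{n\ell'}{2\ell}-\frac{\ell''S}{4\ell}\Big)F .
\end{equation}
The Gaussian factor is the classical one for the heat equation in a dilating domain.

Fix $\epsilon\in(0,1)$ and a large $Y>0$; the constants below may depend on both. For each choice of sign, we set
\[
\ell:=(3j^2t)^{1/3}+\tfrac34\mp\epsilon,\qquad y:=z+\ell-b,\qquad a:=e^{b-\ell}\ell^{(3-n)/2},\qquad Q:=F(t,S(z)),
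\]
and we work in $\Omega:=\{t\ge T,\ y\ge-Y,\ z\le\ell^2\}$ with $T$ large. There $S=O(\ell^2)$, $Q=O(1)$ and $\partial_S^2F=O(\ell^{-4})$. Moreover,
\[
\ell'=j^2\ell^{-2}+\big(\tfrac32\mp2\epsilon\big)j^2\ell^{-3}+O(\ell^{-4}),\qquad\ell''=O(\ell^{-5}).
\]
From \eqref{eq:S} and \eqref{eq:F} we get
\begin{align*}
a^{-1}(\partial_t-\cG)(aQ)&=\Big(\frac{j^2}{\ell^2}-\ell'+\frac{3\ell'}{2\ell}\Big)Q+O\big((1+z_+)\ell^{-4}\big)\\
&=\pm2\epsilon j^2\ell^{-3}Q+O\big((1+z_+)\ell^{-4}\big).
\end{align*}
This cancellation is the reason for the constant $3/4$, which also appears in \cite{MS}. Choose $\beta>0$ so small that $-\cG e^{\beta z}\ge\gamma e^{\beta z}-C$ on $\R$, and that $\varphi e^{\beta z}$ is bounded on $z\ge0$. As $a'/a=O(\ell^{-2})$, we obtain
\begin{equation}\label{eq:outer}
\pm(\partial_t-\cL)\big[a\varphi\,(Q\pm\ell^{-4}e^{\beta z})\big]\ge a\varphi\big[2\epsilon j^2\ell^{-3}Q+\ell^{-4}(\gamma e^{\beta z}-C)\big]\qquad\text{in }\Omega.
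\end{equation}
Since $b-z=\ell-y$, we also have
\begin{equation}\label{eq:match}
a\varphi=\ell e^{-y}\Big(1+O\Big(\frac{1+|y|}\ell\Big)\Big),\qquad Q=\frac y\ell+O\Big(\frac{1+y^2}{\ell^2}\Big)\qquad\text{for } -Y\le y\le\frac\ell2 .
\end{equation}

\paragraph{Matching with the front.} We translate the minimal front so that
\[
U(y)=Aye^{-y}+E(y),\qquad A>0,\qquad|E|+|E'|+|E''|\le C(1+y^2)e^{-2y}.
\]
Then $E''+2E'+E=U^2$. Let $\zeta$ be smooth, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. We define
\[
w^\pm:=Ae^{\pm\epsilon}a\varphi\,\big(Q\pm\ell^{-4}e^{\beta z}\big)+\zeta(y/\ell)\,E(y\mp\epsilon).
\]
By \eqref{eq:match},
\begin{equation}\label{eq:inner}
w^\pm=U(y\mp\epsilon)\pm\big(A\epsilon e^{\pm\epsilon}+O(\ell^{-1/3})\big)e^{-y}\qquad\text{for } -Y\le y\le\ell^{1/3}.
\end{equation}

\begin{prop}\label{prop:third}
For large $T$, we have $w^+>0$ in $\Omega$, and there is $\gamma_1>0$ such that $\pm N(w^\pm)\ge\gamma_1t^{-1}w^\pm$ at the points of $\Omega$ where $w^\pm\ge0$.
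\end{prop}

\begin{proof}
Recall that $\ell^3$ is comparable to $t$. Suppose first that $y\le\ell^{1/3}$. By \eqref{eq:match}, the right-hand side of \eqref{eq:outer} is at least $\ell^{-3}(\gamma y-C)e^{-y}$. As $\chi-1$ and $r-1$ are exponentially small in $\ell$ there,
\[
(\partial_t-\cL)E(y\mp\epsilon)=-U(y\mp\epsilon)^2+O\big(\ell^{-2}(1+y^2)e^{-2y}\big).
\]
Where $w^\pm\ge0$, \eqref{eq:inner} gives
\[
\pm\big((w^\pm)^2-U(y\mp\epsilon)^2\big)\ge\gamma e^{-y}U(y\mp\epsilon)\ge\gamma(1+|y|)e^{-2y},
\]
which absorbs the last error term. Therefore
\[
\pm e^yN(w^\pm)\ge\ell^{-3}(\gamma y-C)+\gamma(1+|y|)e^{-y}.
\]
Using the first term for $y\ge2C/\gamma+1$ and the second for smaller $y$, we see that the right-hand side is at least a positive multiple of $\ell^{-3}(1+|y|)$. Since $|w^\pm|\le C(1+|y|)e^{-y}$, the inequality follows. The positivity of $w^+$ is clear from \eqref{eq:inner}.

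Suppose now that $y\ge\ell^{1/3}$. As $S$ and $\varphi$ are decreasing, we have $Q\ge\gamma\ell^{-2/3}$ and $a\varphi\le C\ell e^{-\ell^{1/3}}$. The right-hand side of \eqref{eq:outer} is thus at least $\gamma a\varphi(\ell^{-3}Q+\ell^{-4}e^{\beta z})$. By \eqref{eq:match}, both $\zeta E$ and $(\partial_t-\cL)(\zeta E)$ are $o(\ell^{-4})a\varphi$. So is $(w^-)^2$ where $w^-\ge0$, because there $w^-\le Ca\varphi$. The term $(w^+)^2$ has the favorable sign. Both claims follow in this region too.
\end{proof}

\paragraph{Conclusion.} If $Y$ is large, \eqref{eq:inner} gives $w^-<0$ and $w^+>\sup u$ on $y=-Y$. On $z=\ell^2$, the term $\ell^{-4}e^{\beta z}$ is much larger than $1/a$, so that $w^-<0$ and, by \eqref{eq:up0}, $w^+>u$.

To order the functions at $t=T$, let $k_+(t)=\max(1,Kt^{-\gamma_1})$ and $k_-=1/k_+$. We have
\[
N(kw)=kN(w)+k'w+k(k-1)w^2 .
\]
By Proposition~\ref{prop:third}, $k_+w^+$ is a super-solution and $k_-(w^-)_+$ is a sub-solution. For large $K$, they are respectively above and below $u$ at time $T$, and hence at all later times. But $k_\pm=1$ for large $t$. Thus $w^-\le u\le w^+$ for large $t$, each inequality holding in the corresponding domain $\Omega$.

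Letting $\epsilon\to0$ and $Y\to+\infty$ in \eqref{eq:inner}, we obtain
\[
u\big(t,\,2t-(3j^2t)^{1/3}+b-\tfrac34+\cdot\big)\to U\qquad\text{locally uniformly},
\]
with a shift that does not depend on $u_0$. Finally, $w^+\to0$ uniformly in $\Omega\cap\{y\ge\ell^{1/3}\}$. Together with \eqref{eq:inner}, and \eqref{eq:up0} for $z\ge\ell^2$, this gives \eqref{eq:ahead} and proves case (f).

\section{Locked fronts}\label{sec:lock}

We finally consider case (b). As $c\ge c_R$, the Jost solution $\varphi_0^+$ is defined. On some half-line $[z_0,\infty)$ it is positive and decreasing, and $e^B(\varphi_0^+)^2$ is bounded. For large $K$, the function $\overline w$ equal to $K$ on $z\le z_0$ and to $K\varphi_0^+/\varphi_0^+(z_0)$ on $z\ge z_0$ is a stationary super-solution above $u_0$. As $\Lambda>0$, a small multiple $\underline w$ of a Dirichlet eigenfunction, extended by zero, is a stationary sub-solution below $u$ at time $1$.

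In the moving frame, the solutions starting from $\underline w$ and $\overline w$ are monotone in time. They converge locally uniformly to steady states $0<\Phi_1\le\Phi_2\le\overline w$. To see that these coincide, we adapt the Wronskian argument of \cite[Section 6]{FGH} so as to include $c=c_R$. The function $W:=e^B(\Phi_1\Phi_2'-\Phi_2\Phi_1')$ satisfies
\[
W'=m\,\Phi_1\Phi_2(\Phi_2-\Phi_1)\ge0,\qquad W(-\infty)=0 .
\]
If $\Phi_1\not\equiv\Phi_2$, then $W\ge\gamma$ near $+\infty$. As $e^B\Phi_2^2$ is bounded there, $(\Phi_1/\Phi_2)'=-W/(e^B\Phi_2^2)$ is less than a negative constant, which contradicts the positivity of $\Phi_1$.

Hence $\Phi_1=\Phi_2=:\Phi$, and $u(t,ct+\cdot)\to\Phi$ locally uniformly. Lemma~\ref{lem:behind} gives $\Phi(-\infty)=r_L$, and $u\le\overline w$ gives \eqref{eq:ahead}. Any two bounded positive steady states that are $O(\varphi_0^+)$ at $+\infty$ lie between $\underline w$ and $\overline w$ for a suitable choice of the constants, so they are equal. This completes the proof of Theorem~\ref{thm:sharp}.

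\end{document}
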